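\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}{Definition}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\def\uu{\mathfrak{u}}
\def\Oc{{\cal O}}
\def\Gaff{G_{\rm aff}}
\def\td{{\rm tr.deg}\,}
\def\codim{{\rm codim}\,}
\def\p{\partial}
\renewcommand\o{\overline}

\title{Log homogeneous compactifications and rings of conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small In this paper, I determine which homogeneous spaces of connected complex algebraic groups have a log homogeneous compactification. This solves a problem posed by M.~Brion. I also determine which homogeneous spaces have a ring of conditions. For reductive groups, the only such spaces of dimension at least three are the spherical ones. For other groups there are further examples, all of complexity one.}

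\section{Introduction and main results}

Let $G$ be a connected complex algebraic group acting faithfully and transitively on a variety $M$ of dimension $n$. A {\em compactification} of $M$ is a projective $G$--variety $X$ that contains $M$ as an open orbit. Call it {\em good} if $X$ is smooth and $D=X\setminus M$ is a divisor with simple normal crossings. The Lie algebra $\g$ of $G$ then acts on $X$ by vector fields tangent to $D$. If these fields span the logarithmic tangent bundle $T_X(-\log D)$ at every point, then $X$ is called {\em log homogeneous}. The first problem considered in this paper is to decide which spaces $M$ have such a compactification.

When $G$ is reductive, the answer was found by F.~Bien and M.~Brion \cite{BB}: the space $M$ must be spherical, and this suffices. In general, let $\Gaff$ be the largest connected affine subgroup of $G$, and let $F\subset M$ be one of its orbits (so $F=M$ if $G$ is linear). Choose a Levi decomposition $\Gaff=L\ltimes U$ and a Borel subgroup $B\subset L$. The {\em complexity} of $M$ is the number
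$$c=\td\C(F)^B,$$
that is, the codimension of a general $B$--orbit in $F$. Thus $c=0$ means that $F$ is spherical under $L$. Brion's structure theorem for log homogeneous varieties \cite{Br} shows that $c=0$ is a necessary condition. He lists the characterization of the spaces $M$ as the first of the two main open problems in the subject (Problem A of \cite{Br}), and leaves open whether $c=0$ is sufficient. I show that it is. Denote by $\tau$ the map from $M$ to the Grassmannian of subspaces of codimension $n$ in $\g$ that takes a point $x$ to its isotropy subalgebra $\g_x$.

\begin{thm}\label{log}
The space $M$ has a log homogeneous compactification if and only if $c=0$. In this case, a good compactification $X$ is log homogeneous if and only if $\tau$ extends to a morphism on $X$. In particular, every compactification of $M$ is dominated by a log homogeneous one.
\end{thm}

Compactifications of this kind first appeared in enumerative geometry. For subvarieties $Y,V\subset M$ of complementary dimensions, let $(Y,V)$ be the number of points in $gY\cap V$ for a general $g\in G$. The {\em group of conditions} $C^*(M)$ is the group of cycles on $M$ modulo the kernel of this pairing. One says that $M$ {\em has a ring of conditions} if, for any two subvarieties $Y$ and $Z$, the class of $gY\cap Z$ in $C^*(M)$ is the same for all $g$ in a dense open subset of $G$, and depends only on the classes of $Y$ and $Z$. This is the property on which Schubert's calculus of conditions rests. It holds trivially if $n\le2$.

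C.~De Concini and C.~Procesi proved that spherical homogeneous spaces of reductive groups have a ring of conditions \cite{DP,DC}. They also observed that $\C^3$ with the action of translations does not (see also \cite{KK}). Where exactly is the border between these two cases? As far as I know, this has not been determined even for reductive groups. It is the second problem considered here.

\begin{thm}\label{ring}
Let $n\ge3$. The space $M$ has a ring of conditions if and only if each of its compactifications consists of finitely many orbits. In particular, if $G$ is reductive, then $M$ has a ring of conditions if and only if it is spherical.
\end{thm}

To use this theorem for an arbitrary group, one has to count the parameters of orbits at infinity. Let $\mu(M)$ be the maximum of $\td\C(S)^G$ over all $G$--stable subvarieties $S$ of all compactifications of $M$. By Rosenlicht's theorem, the condition of Theorem \ref{ring} means that $\mu(M)=0$. For reductive groups, $\mu(M)=c$ by theorems of E.~Vinberg \cite{Vi} and D.~Akhiezer \cite{Ak1,Ak2}. It turns out that the unipotent radical, however large, can lower this number by at most one. Let $\uu$ be the Lie algebra of $U$.

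\begin{thm}\label{mod}
The number $\mu(M)$ is equal to $c$ or to $c-1$. It is equal to $c$ if and only if the field $\C(F)$ has a $\Gaff$--invariant valuation $v$, trivial or divisorial, such that
$$v(f)=0\ \mbox{ and }\ v(\xi f)>0\quad\mbox{for all nonzero } f\in\C(F)^B \mbox{ and all } \xi\in\uu.\eqno(*)$$
\end{thm}

\begin{cor}\label{all}
Let $n\ge3$. The space $M$ has a ring of conditions if and only if either $c=0$, or $c=1$ and there is no valuation as in Theorem \ref{mod}.
\end{cor}

For solvable linear groups, condition $(*)$ can be read off from the weights of $\uu$ (Proposition \ref{solv}). The second case of the corollary does occur. E.g. the complex Euclidean space, with its group of motions, has a ring of conditions but no log homogeneous compactification (Subsection \ref{s.ex}). Two earlier results are close to Theorem \ref{mod}. I.~Arzhantsev and D.~Timashev \cite{AT} found an exceptional class of complexity one in the analogous finiteness problem for affine embeddings under reductive groups. V.~Popov \cite{Po} classified the linear groups all of whose orbit closures contain finitely many orbits.

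The proof of Theorem \ref{log} uses the tautological quotient bundle on the Grassmannian. For spherical spaces of reductive groups, its pull-back under $\tau$ is known to give the logarithmic tangent bundle of a regular compactification (see \cite{BB,Ki}, and compare with the pseudo-free varieties of F.~Knop \cite{Kn2}). Here I start from the pull-back on an arbitrary good compactification and map it to the logarithmic tangent bundle. The degeneracy locus of this map is a divisor, so only general points of the boundary have to be examined. This is done in Section \ref{s.log}. Theorems \ref{mod} and \ref{ring} are proved in Sections \ref{s.mod} and \ref{s.ring}, respectively. As an application, the adjunction formula of V.~Kiritchenko \cite{Ki} extends to all homogeneous spaces of complexity zero (Subsection \ref{s.app}).

All varieties and subvarieties below are complex and irreducible, and subvarieties are closed. For $Y\subset M$, the symbol $\o Y$ denotes the closure of $Y$ in the compactification under discussion. Valuations are trivial on $\C$, and $v(0)=+\infty$.

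\section{Equivariant compactifications and invariant valuations}\label{s.prelim}
This section collects the standard tools used later. General references are \cite{Br} and \cite{Ti}.

\paragraph{Compactifications.}
Write $M=G/H$ and put $I=\Gaff H$. By \cite[Subsection 1.2]{Br}, we have $I=\Gaff\Phi$ for a finite central subgroup $\Phi\subset G$, the quotient $A=G/I$ is an abelian variety, and $M=G\times^IF$ with $F=I/H$. Embed $F$ into the projectivization of an $I$--module, and let $\o F$ be its closure. Then $G\times^I\o F$ is a compactification of $M$. Conversely, if $X$ is a smooth compactification of $M$, then the map $M\to A$ extends to $X$, as does any rational map from a smooth variety to an abelian variety. Hence, $X=G\times^I\o F$ for a smooth $I$--equivariant compactification $\o F$ of $F$.

Suppose that we are given finitely many equivariant morphisms from $M$ to projective $G$--schemes. Then all of them extend to some good compactification. To get one, take the closure of their graph and apply equivariant resolution of singularities \cite[Chapter 3]{Ko}. In particular, any two compactifications are dominated by a good one.

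\paragraph{Valuations.}
All valuations in this paper are either trivial or {\em divisorial}, i.e. positive multiples of the order of vanishing along a prime divisor on a normal model. The residue field of $v$ is denoted by $k(v)$. I will use two classical facts.

(V1) A nontrivial integer-valued valuation $v$ of $\C(Y)$ is divisorial if and only if $\td k(v)=\dim Y-1$. In this case, if $Y$ is projective and one blows up the center of $v$ repeatedly, then after finitely many steps the center is a divisor with function field $k(v)$ (see \cite[Lemma 2.45]{KM}).

(V2) Let $v_1$ be the restriction of a valuation $v$ of $K$ to a subfield $K_1\supset\C$. Then the transcendence degree of $k(v)$ over $k(v_1)$ does not exceed that of $K$ over $K_1$. Therefore, $v_1$ is again trivial or divisorial, and $\td k(v_1)\ge\td K_1-1$.

For any projective $G$--variety $Y$, let $\mu(Y)$ be the maximum of $\td\C(S)^G$ over all $G$--stable subvarieties $S$ of all projective $G$--varieties equivariantly birational to $Y$. This depends only on the field $K=\C(Y)$ with its $G$--action, so I will also write $\mu(K)$. If $Y$ is a compactification of $M$, then $\mu(Y)=\mu(M)$.

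\begin{lemma}\label{val}
The number $\mu(K)$ is the maximum of $\td k(v)^G$ over all $G$--invariant valuations $v$ of $K$. For every such valuation, $\mu(k(v))\le\mu(K)$.
\end{lemma}

\begin{proof}
The centers of an invariant valuation $v$ are $G$--stable. So by (V1), $k(v)=\C(S)$ for a stable subvariety $S$ of some model $Y$. Conversely, let $S\ne Y$ be a stable subvariety. The normalized blow-up of $S$ contains a prime divisor that maps onto $S$ and is a component of the preimage of $S$. This divisor is stable since $G$ is connected, and its function field contains $\C(S)$. The first statement follows.

Now let $k(v)=\C(S)$ with $S\subset Y$, and let $w$ be an invariant valuation of $\C(S)$. If we blow up $Y$ along a proper subvariety of $S$, then the strict transform of $S$ is the blow-up of $S$ along the same subvariety. Hence, the sequence of blow-ups given by (V1) for $w$ can be carried out on $Y$. It realizes $k(w)$ as the function field of a stable subvariety in a model of $K$.
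\end{proof}

For reductive groups, the number $\mu$ is known.

\begin{thm}{\em (\cite{Vi,Ak2}, see also \cite[Section 5]{Ti})}\label{Akh}
If a connected reductive group $L$ with a Borel subgroup $B$ acts on a projective variety $Y$, then $\mu(Y)=\td\C(Y)^B$.
\end{thm}

\paragraph{Eigenfunctions.}
A {\em $B$--eigenfunction} is a nonzero rational function on which $B$ acts by a character, called its weight. The next lemma is well known (cf. \cite{Kn1}).

\begin{lemma}\label{lift}
Let $Y$ be a normal projective $L$--variety, and let $S\ne Y$ be an $L$--stable subvariety.

1) Every $B$--eigenfunction on $S$ is the restriction of a $B$--eigenfunction on $Y$ of the same weight.

2) Some $B$--eigenfunction on $Y$ is defined and equal to zero at a general point of $S$.
\end{lemma}

\begin{proof}
Embed $Y$ into the projectivization of an $L$--module. Let $R$ and $R'$ be the homogeneous coordinate rings of $Y$ and $S$. Since $L$ is reductive, the restriction maps $R_d\to R'_d$ have equivariant sections. Let $h$ be an eigenfunction on $S$. For large $d$, the space $\{q\in R'_d: hq\in R'_d\}$ is nonzero and $B$--stable, so it contains an eigenvector $q$. Lift $hq$ and $q$ to $R_d$ by an equivariant section and take the ratio. This proves 1). To get 2), divide an eigenvector in the kernel of $R_d\to R'_d$ by the lift of an eigenvector in $R'_d$.
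\end{proof}

\section{Vector fields at infinity and proof of Theorem \ref{log}}\label{s.log}

\subsection{General points of a boundary divisor}
The following property of spherical varieties is contained in \cite{BB}. I include a direct proof.

\begin{prop}\label{generic}
Let $Y$ be a smooth projective $L$--variety with a dense $B$--orbit, and let $E\subset Y$ be an $L$--stable prime divisor. Then at a general point of $E$ the Lie algebra $\bb$ of $B$ spans the fiber of $T_Y(-\log E)$.
\end{prop}

\begin{proof}
By Lemma \ref{lift}, all $B$--invariant rational functions on $E$ are constant. So $E$ contains a dense $B$--orbit. Take a point $x$ in this orbit, and choose local coordinates $t,y_1,y_2,\ldots$ at $x$ such that $E=\{t=0\}$. The algebra $\bb$ maps onto $T_xE$. It remains to find an element of the isotropy subalgebra $\bb_x$ whose value at $x$ is a nonzero multiple of $t\frac{\p}{\p t}$.

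By Lemma \ref{lift}, there is an eigenfunction $f$ vanishing along $E$ to some order $m>0$. Let $\chi$ be its weight. I claim that $d\chi$ is not zero on $\bb_x$. Otherwise, some power $\chi^k$ with $k>0$ is trivial on the stabilizer $B_x$, and the orbit $Bx$ carries an eigenfunction of weight $\chi^k$. Lift it to an eigenfunction $h$ on $Y$. Then $f^k/h$ is a nonzero $B$--invariant function that vanishes along $E$. This is impossible, since $B$ has a dense orbit in $Y$.

Take $\xi\in\bb_x$ with $d\chi(\xi)\ne0$, and write the corresponding vector field as
$$a\,t\frac{\p}{\p t}+\sum_i b_i\frac{\p}{\p y_i},\qquad b_i(x)=0.$$
The components of the divisor of $f$ other than $E$ are $B$--stable, so they do not pass through $x$. Hence, $f/t^m$ is invertible near $x$, and the value of $\xi f/f$ at $x$ is $m\,a(x)$. On the other hand, $\xi f/f$ is a nonzero constant. Thus $a(x)\ne0$.
\end{proof}

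\subsection{The map to the Grassmannian}

\paragraph{Proof of Theorem \ref{log}.}
Suppose that $X$ is log homogeneous. Then $c=0$ by the structure theorem of \cite[Section 3]{Br}, which states that the fibers of the Albanese map $X\to A$ are spherical under any Levi subgroup of $\Gaff$. Moreover, the kernel of the surjection $\g\otimes\Oc_X\to T_X(-\log D)$ is a subbundle whose fiber at $x\in M$ is $\g_x$. It defines an extension of $\tau$ to $X$.

Conversely, let $c=0$, and let $X$ be a good compactification to which $\tau$ extends. By Section \ref{s.prelim}, such an $X$ exists and can be chosen to dominate any given compactification. Let ${\cal S}\subset\g\otimes\Oc_X$ be the pull-back of the tautological subbundle, and let $Q=(\g\otimes\Oc_X)/{\cal S}$. The action map $\g\otimes\Oc_X\to T_X(-\log D)$ vanishes on ${\cal S}$ over $M$, and hence everywhere. We get a map
$$\theta:Q\to T_X(-\log D)$$
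between two vector bundles of rank $n$. It is an isomorphism over $M$. Therefore, the zero locus of $\det\theta$ is a union of components of $D$, and it is enough to show that $\theta$ is surjective at one point of each component.

Write $X=G\times^I\o F$. Every component of $D$ meets $\o F$ in a nonempty union of $L$--stable prime divisors. Let $x$ be a general point of one of these divisors, say $E$. The pair $(X,D)$ is a homogeneous fiber bundle over $A$, so there is an exact sequence of fibers
$$0\to T_{\o F}(-\log E)_x\to T_X(-\log D)_x\to T_0A\to0.$$
The algebra $\g$ maps onto the last term. Since $c=0$, Proposition \ref{generic} shows that $\bb$ maps onto the first term. Thus $\theta$ is surjective at $x$. It follows that $\theta$ is an isomorphism, and $X$ is log homogeneous. \qed

\medskip
Note that the Levi subgroup is used only at general points of the boundary. It need not act transitively on $F$, and its vector fields need not span $T_{\o F}(-\log (D\cap\o F))$ at other boundary points.

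\section{Orbits at infinity and proof of Theorem \ref{mod}}\label{s.mod}

\subsection{Preliminaries}

\paragraph{Reduction to linear groups.}
The number of parameters of orbits does not decrease when a compactification is replaced with one that dominates it. So $\mu(M)$ can be computed using only the varieties $G\times^I\o F$. The $G$--orbits in such a variety correspond to the $I$--orbits in $\o F$, and $\Gaff$ has finite index in $I$. Furthermore, any $\Gaff$--equivariant compactification $F'$ of $F$ is dominated by an $I$--equivariant one. Indeed, one can take the normalized closure of the image of $F$ in $\prod_{\varphi\in\Phi}F'$ under the map $x\mapsto(\varphi x)_{\varphi\in\Phi}$. Hence, $\mu(M)$ equals the number $\mu(F)$ computed for $\Gaff$. In the rest of this section, I assume that $G=L\ltimes U$ and $M=F$.

\paragraph{Contraction of the unipotent radical.}
The next lemma removes the action of $U$. It is essential that a single valuation does this for the whole of $U$, because each passage to a residue field may lower the complexity by one.

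\begin{lemma}\label{contract}
Let $K$ be the function field of a projective $G$--variety $Y$. There is a $G$--invariant valuation $v$ of $K$ such that $v$ is trivial on $K^U$, and $U$ acts trivially on $k(v)$.
\end{lemma}

\begin{proof}
If $U$ is trivial, take the trivial valuation. Otherwise, choose an $L$--stable decomposition $\uu=\uu_1\oplus\uu_2\oplus\ldots$ such that $\uu_i\oplus\uu_{i+1}\oplus\ldots$ is the $i$-th term of the lower central series. Identify $U$ with $\uu$ by the exponential map, and assign degree $i$ to the linear coordinates on $\uu_i$. This gives a grading of the ring $K[U]$ of polynomials on $U$ with coefficients in $K$. The function $\nu=-\deg$ extends to a valuation of the field $K(U)=\C(U\times Y)$. Its residue field consists of ratios of homogeneous polynomials of the same degree, so $\nu$ is divisorial by (V1).

Let $G$ act on $U\times Y$ by the formulas
$$u_0(u,y)=(u_0u,y),\qquad l(u,y)=(lul^{-1},ly),\qquad u_0\in U,\ l\in L.$$
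The group $L$ preserves the grading. Fix $\xi\in\uu$. By the Campbell--Hausdorff formula, the $\uu_i$--component of $\log(e^\xi e^\eta)$ differs from that of $\eta$ by a polynomial in $\eta$ of degree less than $i$. Indeed, every other term of the formula contains $\xi$, and a commutator of elements of $\uu_{i_1},\ldots,\uu_{i_s}$ has no $\uu_i$--component unless $i_1+\ldots+i_s\le i$. Hence, $U$ does not change the leading form of any polynomial. It follows that $\nu$ is $G$--invariant, and $U$ acts trivially on $k(\nu)$.

The map $U\times Y\to Y$, $(u,y)\mapsto uy$, is $G$--equivariant. Let $v$ be the restriction of $\nu$ to $K$ along this map. It is trivial or divisorial by (V2), it is invariant, and $k(v)\subset k(\nu)$. A function from $K^U$ pulls back to a polynomial of degree zero, so $v$ is trivial on $K^U$.
\end{proof}

\subsection{Proof of Theorem \ref{mod}}
Put $K=\C(M)$, so that $c=\td K^B$.

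\paragraph{Lower bound.}
Let $v$ be the valuation from Lemma \ref{contract}. The residues of the functions from $K^B$ lie in $k(v)^B$. So $\td k(v)^B\ge c-1$ by (V2). The group $G$ acts on $k(v)$ through $L$. Lemma \ref{val} and Theorem \ref{Akh} now give
$$\mu(K)\ge\mu(k(v))=\td k(v)^B\ge c-1.$$

\paragraph{Upper bound.}
Let $v$ be any invariant valuation of $K$. Realize $k(v)$ as the function field of a stable subvariety in a normal model. By Lemma \ref{lift}, the field $k(v)^B$ is exactly the residue field of the restriction of $v$ to $K^B$. Hence,
$$\td k(v)^G\le\td k(v)^B\le c,\eqno(1)$$
and $\mu(K)\le c$ by Lemma \ref{val}.

\paragraph{The case of equality.}
For an invariant valuation $v$, condition $(*)$ says that $v$ is trivial on $K^B$ and that the image of $K^B$ in $k(v)$ is fixed by $U$.

Suppose that $\mu(K)=c$. Then for some $v$ both inequalities in (1) are equalities. The second equality forces $v$ to be trivial on $K^B$. The first shows that every element of $k(v)^B$ is algebraic over $k(v)^G$. Such an element has a finite $G$--orbit, and is therefore fixed by the connected group $G$. Thus $v$ satisfies $(*)$.

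Conversely, let $v$ satisfy $(*)$. Then $k(v)$ contains a copy of $K^B$ fixed by both $B$ and $U$. Apply Lemma \ref{contract} to $k(v)$. The resulting valuation $w$ is trivial on this copy, so $\td k(w)^B\ge c$. As above, we obtain
$$\mu(K)\ge\mu(k(v))\ge\mu(k(w))=\td k(w)^B\ge c.$$
This completes the proof. \qed

\subsection{Solvable groups}
Let $G=T\ltimes U$, where $T$ is a torus of dimension $r$. Since $T$ acts faithfully, $c=n-r$.

\begin{prop}\label{solv}
Let $c\ge1$. Then $\mu(M)=c-1$ if and only if zero lies in the convex hull of the weights of $T$ in $\uu$.
\end{prop}

\begin{proof}
We have to show that $\mu(M)=c$ if and only if some one-parameter subgroup $\lambda$ of $T$ is positive on all weights of $\uu$.

Suppose that $\lambda$ exists. A homogeneous space of a solvable linear group is affine. For $f\in\C[M]$, let $v(f)$ be the least $\lambda$--weight occurring in $f$. This defines a valuation of $K=\C(M)$ that is trivial on $K^T$. The field $K$ is generated over $K^T$ by $r$ algebraically independent eigenfunctions, and $v$ is a monomial valuation in them, so it is divisorial. The torus preserves $v$, and $v(\xi f)>v(f)$ for all $\xi\in\uu$ and $f\ne0$. Hence, $v$ is $G$--invariant and satisfies $(*)$.

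Conversely, let $\mu(M)=c$. Take a stable subvariety $S$ of a compactification with $c$ algebraically independent invariant functions. After blowing up a suitable stable subscheme of $S$, these functions define a morphism from $S$ onto $(\P^1)^c$. Pass to a smooth compactification $X$ dominating the given one. The preimage of $S$ in $X$ maps onto $(\P^1)^c$ with complete $G$--stable fibers. By Borel's theorem each fiber has a fixed point. So the fixed locus $X^G$ has a component $E$ of dimension at least $c$.

The torus acts faithfully on the tangent space to $X$ at a point of $E$, and its zero weight there has multiplicity at least $n-r$. It follows that there are exactly $r$ nonzero weights, that they are linearly independent, and that $E$ is a component of the smooth scheme $X^T$. Choose formal coordinates $s_1,\ldots,s_c,z_1,\ldots,z_r$ at a general point of $E$ so that the $s_k$ are $T$--invariant, and each $z_i$ is an eigenvector of some weight $\chi_i$. Then $E=\{z=0\}$.

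A weight vector of $\uu$ gives a nonzero vector field that vanishes on $E$. This field contains a term $\phi(s)z^a\frac{\p}{\p s_k}$ or $\phi(s)z^a\frac{\p}{\p z_j}$ with a multi-index $a\ne0$. So every weight of $\uu$ has one of the forms
$$\sum a_i\chi_i\quad(|a|\ge1),\qquad \sum a_i\chi_i-\chi_j\quad(|a|\ge2),\qquad \chi_i-\chi_j.$$
Draw an arrow $j\to i$ for each weight of the last form. A vector of this weight acts on the conormal space to $E$ at a general point by a nonzero multiple of the elementary matrix taking $z_j$ to $z_i$. The action of $U$ on this space is unipotent, so the arrows form no loops or oriented cycles. Choose rational numbers $0<\varepsilon_i<1$ that increase along the arrows, and define $\lambda$ by $\langle\lambda,\chi_i\rangle=1+\varepsilon_i$. A positive multiple of $\lambda$ is a one-parameter subgroup, and it is positive on the weights of all three forms.
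\end{proof}

\section{The ring of conditions and proof of Theorem \ref{ring}}\label{s.ring}

\subsection{Preliminaries}
Kleiman's theorem \cite{Kl} states that a general translate of one subvariety of a homogeneous space meets another subvariety properly and generically transversally. I will apply it both to $M$ and to the orbits at infinity. For a smooth projective variety $X$, denote by $N^*(X)$ the ring of cycles modulo numerical equivalence. A connected group acting on $X$ acts trivially on $N^*(X)$.

\begin{defin}
A compactification $X$ is adapted to a subvariety $Y\subset M$ if for every orbit $O\subset X$ the set $\o Y\cap O$ is either empty or has dimension at most $\dim O-\codim Y$.
\end{defin}

The fiber of the action map $G\times\o Y\to X$ over a point $x\in O$ is isomorphic to $\{g\in G: g^{-1}x\in\o Y\}$. Its dimension is $\dim(\o Y\cap O)+\dim G-\dim O$. So $X$ is adapted to $Y$ if and only if all fibers of this map have dimension at most $\dim G-\codim Y$. In particular, a compactification that dominates an adapted one is adapted.

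The Hilbert scheme argument in the next lemma is the one used in \cite{DP} and \cite{Te}. It needs no assumption on $M$.

\begin{lemma}\label{adapt}
For every subvariety $Y\subset M$ there is a good compactification $X$ adapted to $Y$. Any such $X$ has the following properties.

1) If $Z\subset X$ is closed and $g\in G$ is general, then $g\o Y\cap Z$ is empty or has dimension at most $\dim Z-\codim Y$.

2) If $V\subset M$ is a subvariety of complementary dimension, then $(Y,V)=[\o Y]\cdot[\o V]$.
\end{lemma}

\begin{proof}
Let $\o G$ be a compactification of $G$ for the action by left translations. For $x\in M$, let $P_x$ be the closure in $\o G$ of the set $\{g\in G:g^{-1}x\in Y\}$. Then $\dim P_x=\dim G-\codim Y$ and $P_{hx}=hP_x$. So $x\mapsto P_x$ is an equivariant morphism from $M$ to the Hilbert scheme of $\o G$. Let $X$ be a good compactification to which it extends. The pull-back of the universal family is a closed subscheme of $\o G\times X$ whose fibers over $X$ have dimension $\dim G-\codim Y$. It contains the points $(g,gy)$ for all $g\in G$ and $y\in Y$, and hence for all $y\in\o Y$. Thus $X$ is adapted to $Y$.

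If $X$ is adapted, then the preimage of $Z$ in $G\times\o Y$ has dimension at most $\dim Z+\dim G-\codim Y$. Projecting it to $G$ gives 1). Applied to $Z=\o V\setminus V$, this shows that $g\o Y\cap\o V\subset M$ for a general $g$. Now 2) follows from Kleiman's theorem.
\end{proof}

\subsection{The case of finitely many orbits}
With Lemma \ref{adapt} at hand, the argument of De Concini and Procesi carries over.

\begin{prop}\label{finite}
If $\mu(M)=0$, then $M$ has a ring of conditions. It is isomorphic to the direct limit of the rings $N^*(X)$ over all good compactifications $X$.
\end{prop}

\begin{proof}
Let $X$ be a good compactification, and let $a\in N^k(X)$. There are finitely many orbits in $X$. By the moving lemma \cite[Section 11.4]{Fu}, the class $a$ is represented by a cycle $\sum m_i\o Y_i$ whose components meet all orbit closures properly. Then each $Y_i=\o Y_i\cap M$ is nonempty, and $X$ is adapted to it. Put $\iota_X(a)=\sum m_i[Y_i]\in C^*(M)$. By Lemma \ref{adapt},
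$$(\iota_X(a),V)=a\cdot[\o V]\eqno(2)$$
for all subvarieties $V\subset M$ of dimension $k$. So $\iota_X(a)$ is well defined. The map $\iota_X$ is injective, because the classes $[\o V]$ span $N^*(X)$, as we have just seen. By (2) and the projection formula, the maps $\iota_X$ are compatible with pull-backs. By Lemma \ref{adapt}, every class $[Y]$ equals $\iota_X[\o Y]$ for a suitable $X$. Hence, these maps identify the group $C^*(M)$ with the direct limit.

It remains to compare the products. Let $X$ be adapted to $Y$ and $Z$, and let $k=\codim Y+\codim Z$. Apply Kleiman's theorem in each of the finitely many orbits $O$. For a general $g$, all nonempty sets $g\o Y\cap\o Z\cap O$ have dimension at most $\dim O-k$. So the intersection $g\o Y\cap\o Z$ is proper, each of its components meets $M$ and has multiplicity one, and $X$ is adapted to each component of $gY\cap Z$. Therefore, $[gY\cap Z]=\iota_X([\o Y]\cdot[\o Z])$.
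\end{proof}

\subsection{The case of infinitely many orbits}
The idea is that the class of a curve in $C^*(M)$ detects the orbits through which the curve goes to infinity. I will construct a hypersurface $Y$ and a surface $Z$ for which these orbits, for the curve $gY\cap Z$, vary with $g$.

\begin{prop}\label{infinite}
Let $n\ge3$ and $\mu(M)>0$. There are a hypersurface $Y\subset M$ and a surface $Z\subset M$ such that the class of $gY\cap Z$ in $C^*(M)$ is not constant on any dense open subset of $G$.
\end{prop}

\begin{proof}
{\em Construction of $Y$.} Some compactification contains a stable subvariety with a nonconstant invariant function. Blow up this subvariety and resolve singularities. We get a good compactification $X_0$ and a component $D_0$ of its boundary that carries a nonconstant invariant rational function $f_0$. Let $Y$ be the intersection of $M$ with a general hyperplane section of $X_0$. Since $\dim D_0\ge2$, this section cuts out on $D_0$ a prime divisor $E_0$ on which $f_0$ is generically defined and nonconstant. Moreover, $E_0$ lies in no other boundary component.

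Let $\pi:X\to X_0$ be a good compactification adapted to $Y$. From now on, closures are taken in $X$. Some subvariety of $\o Y$ maps onto $E_0$. Let $D_1$ be a boundary component of $X$ containing it. Then $\pi(D_1)$ is either $E_0$ or $D_0$. Hence, $f=f_0\circ\pi$ is a nonconstant invariant rational function on $D_1$, and $\o Y\cap D_1$ is a nonempty divisor in $D_1$.

{\em Construction of $Z$.} Let $\o Z$ be the intersection of $n-2$ general hyperplane sections of $X$, and put $Z=\o Z\cap M$. By Bertini's theorem, $\Gamma=\o Z\cap D_1$ is an irreducible curve, and $f$ is generically defined and nonconstant on $\Gamma$. The curve $\Gamma$ meets every nonempty divisor in $D_1$. In particular, it meets $g\o Y$ for all $g\in G$.

Put $W_g=gY\cap Z$. By Kleiman's theorem and Lemma \ref{adapt}, there is a dense open subset $\Omega\subset G$ such that for $g\in\Omega$ the intersection $W_g$ is generically transverse, and the set $g\o Y\cap(\o Z\setminus Z)$ is finite. For these $g$, we have $\o W_g=g\o Y\cap\o Z$, and the class $w=[\o W_g]\in N^*(X)$ does not depend on $g$.

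{\em Comparison of classes.} Fix $g\in\Omega$. It suffices to show that $[W_h]\ne[W_g]$ in $C^*(M)$ for a general $h\in\Omega$. Choose a point $p\in\o W_g\cap\Gamma$, and let $S\subset D_1$ be the closure of its orbit. The domain of definition of $f$ is $G$--stable, and $f$ is constant on the part of $S$ that lies in this domain. Hence, $S$ does not contain $\Gamma$. It follows that $S$ has codimension at least two in $X$, and that the set $S\cap\o Z=S\cap\Gamma$ is finite. By Lemma \ref{adapt}, a general translate $h\o Y$ misses this set, and then
$$\o W_h\cap S=\emptyset.$$

Fix such an $h$. Choose an effective divisor $\o V$ on $X$ that contains $S$, misses the finite set $\o W_h\setminus M$, and contains no boundary component. A general hypersurface of large degree through $S$ will do. Let $V$ be the restriction of $\o V$ to $M$, and let $u\in G$ be general. The curve $u\o W_h$ meets $\o V$ only inside $M$, so
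$$(W_h,V)=w\cdot[\o V].$$
The curve $u\o W_g$ meets $\o V$ in finitely many points, and one of them is the boundary point $up\in S$. All local intersection multiplicities are positive, so
$$(W_g,V)<w\cdot[\o V].$$
Thus $W_g$ and $W_h$ have different classes.
\end{proof}

Propositions \ref{finite} and \ref{infinite} give the first statement of Theorem \ref{ring}. The second follows from Theorem \ref{Akh}. Together with Theorem \ref{mod}, this proves Corollary \ref{all}.

\subsection{Application}\label{s.app}
Suppose that $c=0$. Then $\mu(M)=0$ by Theorem \ref{mod}, so $M$ has a ring of conditions. Let $S_i\subset M$ be the locus where $n-i+1$ general vector fields from $\g$ are linearly dependent. Take equivariant morphisms $\phi_1,\ldots,\phi_m$ from $M$ to projective spaces, and let $H_j$ be the preimage of a general hyperplane under $\phi_j$. For reductive $G$, the following formula is due to Kiritchenko \cite{Ki}.

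\begin{cor}
The Euler characteristic of $H_1\cap\ldots\cap H_m$ is the component of degree $n$ of the element
$$(1+[S_1]+\ldots+[S_n])\prod_{j=1}^m\frac{[H_j]}{1+[H_j]}\in C^*(M).$$
\end{cor}

\begin{proof}
By Theorem \ref{log}, the maps $\phi_j$ extend to a log homogeneous compactification $X$ with boundary $D$. Let $h_j\in N^1(X)$ be the pull-back of the hyperplane class. The bundle $T_X(-\log D)$ is spanned by $\g$. So the degeneracy loci of general sections from $\g$ are generically reduced, meet each orbit properly, and represent its Chern classes. Hence, $\iota_X(c_i(T_X(-\log D)))=[S_i]$. Similarly, $\iota_X(h_j)=[H_j]$.

By Bertini's theorem, the intersection $C=\o H_1\cap\ldots\cap\o H_m$ is smooth and transverse to all strata of $D$. The Euler characteristic of $C\setminus D$ is the top Chern number of $T_C(-\log(D\cap C))$. This bundle is the kernel of the surjection from $T_X(-\log D)|_C$ to the normal bundle $\bigoplus_j\Oc(\o H_j)|_C$, and the formula follows.
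\end{proof}

\subsection{Examples}\label{s.ex}

\paragraph{Triangular transformations of the plane.}
Let $G$ consist of the maps $(x,y)\mapsto(sx+a,\,ty+bx+d)$ of $M=\C^2$, where $st\ne0$. Here $c=0$, although the Levi subgroup is not transitive. The compactification $\P^2$ is good but not log homogeneous, since $G$ fixes the point at infinity in the direction of the $y$--axis. The blow-up of this point is log homogeneous.

\paragraph{Triangles.}
The space of ordered triangles in $\P^2$ is the quotient of $PGL_3(\C)$ by a maximal torus. It has dimension $6$, while a Borel subgroup has dimension $5$. So it is not spherical, and by Theorem \ref{ring} it has no ring of conditions.

\paragraph{Affine spaces.}
Let $M$ be a vector space, and let $G$ be generated by the translations and a connected reductive subgroup $L\subset GL(M)$. Suppose that $L$ has a nonconstant invariant polynomial $q$. Then $\mu(M)=c-1$. Indeed, a valuation $v$ satisfying $(*)$ would be positive on the first partial derivatives of $q$. Since $v$ is invariant, $v(\xi f)\ge v(f)$ for every constant vector field $\xi$. So $v$ would be positive on all higher derivatives of $q$ as well, and one of the derivatives is a nonzero constant.

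For trivial $L$ we get $\mu(M)=n-1$, which includes the counterexample of De Concini and Procesi. If $L=SO_n(\C)$ with $n\ge3$, or if $L$ is the group of diagonal matrices of determinant one, then $c=1$ and $\mu(M)=0$. These spaces have a ring of conditions, but by Theorem \ref{log} they have no log homogeneous compactification.

\end{document}
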